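\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wL}{\widehat L}

\begin{document}

\title{\bf Eta-invariant, linking form and a rotation in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Savin--Sternin theorem: under Gilkey's parity
condition, twice the $\eta$-invariant is congruent modulo integers to the
linking index of the symbol with the orientation bundle. The proof covers all
even and odd pseudodifferential subspaces that satisfy the parity condition.
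Its main step is the observation that two reflections of $\R^3$ are homotopic.
\end{abstract}

\noindent{\bf Keywords}: eta-invariant, dimension functional, linking form,
Thom isomorphism, antipodal involution

\medskip

\noindent{\bf 2020 AMS classification}: Primary 58J28, Secondary 19K56, 19L64,
58J40

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $A$ be an elliptic self-adjoint differential operator on a closed manifold
$M$. By a result of P.~Gilkey \cite{G85,G89}, the fractional part of its
$\eta$-invariant does not change under deformations, provided that
\[
{\rm ord}\,A+\dim M\equiv 1 \pmod 2 .
\]
A.~Savin and B.~Sternin \cite{SS1,SS2} identified $\eta(A)$ in this situation
with the value of a dimension functional $d$ on the nonnegative spectral
subspace of $A$. The functional is defined on all even pseudodifferential
subspaces $\wL$ if $\dim M$ is odd, and on all odd ones if $\dim M$ is even.
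The main theorem of their paper \cite{SS} is the formula
\begin{equation}\label{main}
\{2d(\wL)\}=[L]\cap(1-\Lambda).
\end{equation}
Here $L$ is the symbol of $\wL$, $\Lambda$ is the orientation bundle of $M$,
and $\cap$ is the linking form in $K$-theory. (For a recent study of this form
and of its relation to relative $\eta$-invariants, see \cite{W}.)

The proof in \cite{SS} writes $\{2d(\wL)\}$ as an index modulo $m$ and then
computes the action of the antipodal involution on $K$-theory. It draws on four
earlier results:
\begin{enumerate}
\item[(a)] Karoubi's description \cite{Kar} of the $K$-groups of a real vector
bundle by Clifford modules;
\item[(b)] the theorem that $[L]$ has finite order, proved separately for the
two parities from the $K$-theory of projective bundles \cite{G89,SS2};
\item[(c)] the index formulas in even and in odd subspaces \cite{SS1,SS2};
\item[(d)] elliptic theory modulo $m$ \cite{SSS}.
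\end{enumerate}

We keep this outline but assume none of the four results. In place of (a), we
observe that on $V\oplus(V\otimes\C)=V\otimes\R^3$ the antipodal map of the
first summand is homotopic to the complex conjugation of the second. The action
of the involution can therefore be read off from the ordinary complex Thom
class. Once this action is known, (b) follows in two lines, for both parities at
once. In place of (c) we use one explicit homotopy of subspaces. From (d) we
need a single computation, which is given in full. The remaining tools are the
pseudodifferential calculus, textbook $K$-theory, and the Atiyah--Singer theorem
for families. The last of these serves only to put the answer in topological
form.

Several devices are borrowed. The rotation is modelled on Atiyah's trick in the
proof of Bott periodicity \cite{At}, and the behaviour of the Thom class under
conjugation is classical. The statement of Theorem~\ref{anti} is from \cite{SS},
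where the orientable case is attributed to Karoubi. The family of symbols in
Lemma~\ref{modm} and the computation of its index come from \cite{SSS}, as does
the use of the symbol $(\alpha^*\sigma)^{-1}\sigma$. Lemma~\ref{swap} is an
elementary special case of (c). An operator interchanging two subspaces, an odd
projection made of Clifford matrices, and the orthogonalization of odd subspaces
all occur in \cite{SS2}. We know of no earlier source for the proofs of
Theorem~\ref{anti} and Corollary~\ref{tors} or for the averaging (\ref{aver}).
Savin and Sternin returned to the subject in \cite{SS4}; the text of that paper
was not available to us for comparison.

The first two sections define the two sides of (\ref{main}) and relate each of
them to a Fredholm index. Section~3 contains the rotation argument. In Section~4
we prove the formula and recover the bounds on the denominators of the
$\eta$-invariant.

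\section{Dimension functional and index in subspaces}

{\bf 1.} Let $M$ be a closed Riemannian manifold of dimension $n$, let
$\pi:S^*M\to M$ be its cosphere bundle, and put $\alpha(x,\xi)=(x,-\xi)$.
Pseudodifferential operators are classical and have order zero, and ``symbol''
means principal symbol on $S^*M$. A symbol $g$ is {\em even} if $\alpha^*g=g$.
We write $mL$ for the direct sum of $m$ copies of $L$.

A {\em subspace} $\wL\subset C^\infty(M,E)$ will always be the range of a
pseudodifferential projection. Its {\em symbol} $L\subset\pi^*E$ is the range of
the symbol of that projection. We say that $\wL$ satisfies the {\em parity
condition} if
\[
\begin{array}{lll}
n\mbox{ is odd and} & \alpha^*L=L & \mbox{(an {\em even} subspace), or}\\[1mm]
n\mbox{ is even and} & L\oplus\alpha^*L=\pi^*E & \mbox{(an {\em odd} subspace).}
\end{array}
\]
An invertible operator with even symbol $g$ preserves this condition, because
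$\alpha^*(gL)=g\,\alpha^*L$.

The {\em dimension functional} $d$ of \cite{SS1,SS2} assigns a number in
$\Z[1/2]$ to every subspace satisfying the parity condition. We use only its
defining properties:
\begin{enumerate}
\item $d$ is additive under direct sums and homotopy invariant;
\item enlarging a subspace by $k$ dimensions increases $d$ by $k$;
\item $d(\wL^\perp)=-d(\wL)$.
\end{enumerate}
For odd $n$ it is understood that $d$ vanishes on the zero subspace of any
$C^\infty(M,F)$, and hence on $C^\infty(M,F)$ itself.

\medskip

{\bf 2.} The orthogonal projections $P_0,P_1$ onto two subspaces $\wL_0,\wL_1$
are pseudodifferential. Given an isomorphism $u:L_0\to L_1$, choose an operator
$U$ whose symbol extends $u$, and put
\[
\widehat u=P_1U:\wL_0\longrightarrow\wL_1 .
\]
The usual parametrix construction shows that $\widehat u$ is Fredholm, that its
index is independent of $U$ and additive under composition, and that
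$\widehat u^{\,-1}P_1$ is pseudodifferential if $\widehat u$ is invertible.

\begin{lemma}\label{swap}
Let $\wL_0,\wL_1\subset C^\infty(M,E)$ be mutually orthogonal subspaces
satisfying the parity condition, and let $u:L_0\to L_1$ be an isomorphism.
Denote by $j$ the symbol equal to $u$ on $L_0$, to $u^{-1}$ on $L_1$, and to
zero on $(L_0\oplus L_1)^\perp$. If $j$ is even, then
\[
\ind\widehat u=d(\wL_0)-d(\wL_1).
\]
\end{lemma}

\begin{proof}
Replace $\wL_0$ by the orthogonal complement of $\ker\widehat u$ in it, and
$\wL_1$ by the range of $\widehat u$. By property~2, both sides change by the
same amount. So we may assume that $\widehat u$ is invertible. The operator
$J=\widehat uP_0+\widehat u^{\,-1}P_1$ has symbol $j$, and $J^2=P_0+P_1$. Hence
the invertible operators
\[
e^{itJ}=1+iJ\sin t+J^2(\cos t-1),\qquad 0\le t\le\pi/2,
\]
have even symbols. The subspaces $e^{itJ}\wL_0$ satisfy the parity condition and
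form a homotopy from $\wL_0$ to $\wL_1$. Thus $d(\wL_0)=d(\wL_1)$.
\end{proof}

\section{Linking form and index modulo $m$}

{\bf 1.} The Moore space $X_m$ is obtained by attaching a disk to the circle
$C=\{|z|=1\}$ along the map $\zeta\mapsto z=\zeta^m$. Its base point is $z=1$.
Glue the trivial line bundles over the disk and over $C$ by
$(\zeta,v)\mapsto(\zeta^m,\zeta v)$. The resulting bundle $\gamma$ is the
pull-back of a Hopf bundle on $X_m/C=S^2$, so $[\gamma]-1$ generates
$\widetilde K(X_m)\simeq\Z_m$. We identify this generator with $1\in\Z_m$.

By definition,
\[
K_c(T^*M,\Z_m)=K_c(T^*M\times X_m,\,T^*M\times pt)\subset K_c(T^*M\times X_m),
\]
where $K_c$ is $K$-theory with compact supports. The topological index of
families and the restriction to $C$ give the direct image and the Bockstein
homomorphism:
\[
\begin{array}{l}
p_!:K_c(T^*M,\Z_m)\longrightarrow\widetilde K(X_m)=\Z_m,\\[1mm]
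\partial:K_c(T^*M,\Z_m)\longrightarrow
K_c(T^*M\times C,\,T^*M\times pt)=K_c^1(T^*M).
\end{array}
\]

\begin{definition}[\cite{SS}]
The {\em linking index} of torsion elements $x\in K^1_c(T^*M)$ and $y\in K(M)$
is
\[
x\cap y=\frac1m\,p_!(x'y)\in\Q/\Z,\qquad\mbox{where }
x'\in K_c(T^*M,\Z_m),\quad\partial x'=x.
\]
\end{definition}

The choice of $m$ and $x'$ does not matter. In the direct limit
$K_c(T^*M,\Q/\Z)$, two choices differ by an element coming from
$K_c(T^*M)\otimes\Q$, and the torsion element $y$ annihilates that group.

For a bundle $L$ on $S^*M$, we denote by $[L]$ its image under $\delta$ in the
exact sequence
\begin{equation}\label{exact}
K(M)\stackrel{\pi^*}{\longrightarrow}K(S^*M)
\stackrel{\delta}{\longrightarrow}K^1_c(T^*M).
\end{equation}
By the definition of the Bott map, $[L]$ is the difference element of the loop
of symbols $z\rho+1-\rho$, $z\in C$. Here $\rho$ is any projection in a bundle
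$\pi^*F$ with range isomorphic to $L$.

\medskip

{\bf 2.} The loop $\zeta^{-1}\diag(\zeta^m,1,\dots,1)$ lies in the simply
connected group $SU(m)$ and therefore extends over the disk. Fix an extension.
It defines an isomorphism $\beta:\C^m\to\gamma\otimes\C^m$ over $X_m$ which
equals $\diag(z,1,\dots,1)$ over $C$.

Let $\wL$ be any subspace, and let $\sigma:mL=\C^m\otimes L\to\pi^*F$ be an
isomorphism. Following \cite{SSS}, consider the family of elliptic symbols
\begin{equation}\label{fam}
(1_\gamma\otimes\sigma)(\beta\otimes1_L)\,\sigma^{-1}:
\pi^*F\longrightarrow\gamma\otimes\pi^*F
\end{equation}
parametrized by $X_m$. It is the identity at the base point, so it defines an
element $[\sigma]\in K_c(T^*M,\Z_m)$. It is clear from (\ref{fam}) that
$\alpha^*[\sigma]=[\alpha^*\sigma]$.

\begin{lemma}\label{modm}
We have $\partial[\sigma]=[L]$ and
$p_![\sigma]=\ind\bigl(\widehat\sigma:m\wL\to C^\infty(M,F)\bigr)\bmod m$.
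\end{lemma}

\begin{proof}
Over $C$ the family (\ref{fam}) equals $z\rho+1-\rho$, where $\rho$ projects
onto the image under $\sigma$ of the first copy of $L$. This is the first
equality.

By the Atiyah--Singer theorem \cite{AS4}, the topological index of a family of
elliptic symbols equals the index of any family of operators with these symbols.
We take the family
$(1_\gamma\otimes\widehat\sigma)(\beta\otimes1_{\wL})\,\widehat{\sigma^{-1}}$.
The indices of its three factors in $K(X_m)$ are
$[\gamma]\ind\widehat\sigma$, $0$ and $-\ind\widehat\sigma$. Their sum is
$([\gamma]-1)\ind\widehat\sigma$.
\end{proof}

Applying the lemma to $\sigma\otimes1_{G_1}$ and $\sigma\otimes1_{G_2}$, where
$[G_1]-[G_2]\in K(M)$ is a torsion element, we get
\begin{equation}\label{analytic}
[L]\cap([G_1]-[G_2])=\frac1m\Bigl(\ind\widehat{\sigma\otimes1_{G_1}}
-\ind\widehat{\sigma\otimes1_{G_2}}\Bigr)\bmod\Z .
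\end{equation}
This is the expression for the linking form in \cite[Section~3]{SS}, so our
signs agree with those used there.

\section{Antipodal involution and the Thom class}

{\bf 1.} We recall the Thom isomorphism \cite[\S2]{AS1}. Let $W$ be a Hermitian
bundle over a locally compact space $Z$, and let $\varepsilon(w)$ be exterior
multiplication by $w\in W$. The endomorphism
$b(w)=\varepsilon(w)+\varepsilon(w)^*$ of $\bigwedge W$ satisfies
$b(w)^2=|w|^2$. The Thom class $\lambda$ is given by
$b:\bigwedge^{\rm ev}W\to\bigwedge^{\rm odd}W$, and multiplication by $\lambda$
is an isomorphism $K_c^*(Z)\to K_c^*(W)$.

\begin{theorem}\label{anti}
Let $V$ be a real vector bundle of rank $n$ over a compact space, let
$\alpha(v)=-v$, and let $\Lambda=(\bigwedge^nV)\otimes\C$. Then
\[
\alpha^*x=(-1)^n\Lambda\,x\qquad\mbox{for all }x\in K_c^*(V).
\]
\end{theorem}

\begin{proof}
Choose a metric on $V$. Let $\lambda$ be the Thom class of $W=V\otimes\C$, and
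let $\kappa(w)=\bar w$. On $V\oplus W=V\otimes\R^3$, the maps $\alpha\oplus1$
and $1\oplus\kappa$ are given by the matrices $\diag(-1,1,1)$ and
$\diag(1,1,-1)$. These are joined by a path in $O(3)$. Consequently,
\[
(\alpha^*x)\,\lambda=x\,(\kappa^*\lambda)\qquad\mbox{in }K_c^*(V\oplus W).
\]
Multiplication by $\lambda$ is injective, by the Thom isomorphism with $Z=V$.
So it suffices to check that $\kappa^*\lambda=(-1)^n\Lambda\,\lambda$.

This is done by the Hodge star. Let $\iota(w)=\varepsilon(\bar w)^*$ be
contraction with $w$, and define
\[
\tau:{\textstyle\bigwedge^k}W\to{\textstyle\bigwedge^{n-k}}W\otimes\Lambda,
\qquad
\tau(w_1\wedge\dots\wedge w_k)=
\bigl(\iota(w_1)\cdots\iota(w_k)\,\omega\bigr)\otimes\omega .
\]
Here $\omega$ is either unit vector in the fibre of $\bigwedge^nV$; its sign
cancels. The map $\tau$ is unitary, and
$\tau\varepsilon(w)\tau^{-1}=\iota(w)\otimes1$. Adding this equality to its
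adjoint gives
\[
\tau\,b(w)\,\tau^{-1}=b(\bar w)\otimes1 .
\]
For even $n$ the map $\tau$ preserves the parity of forms. For odd $n$ it
reverses the parity, which changes the sign of the difference element. Hence
$\lambda=(-1)^n\Lambda\,\kappa^*\lambda$. Since $\Lambda^2=1$, this is the
required equality.
\end{proof}

From now on $\Lambda$ is the complexified orientation bundle of $M$. The theorem
applies to $K^1_c(T^*M)$. It also applies to $K_c(T^*M,\Z_m)$: take for $V$ the
bundle $T^*M\times X_m$ over $M\times X_m$.

\medskip

{\bf 2.} We can now see that the right-hand side of (\ref{main}) is defined.

\begin{corollary}\label{tors}
Let $\wL$ satisfy the parity condition. Then $1-\Lambda$ and $[L]$ are
annihilated by a power of $2$, and there is an isomorphism $\sigma:mL\to\pi^*F$
for some $m\ge1$ and some bundle $F$ on $M$.
\end{corollary}

\begin{proof}
The element $y=1-\Lambda$ has rank zero, so $y^N=0$ for some $N$. Since
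$y^2=2y$, we get $2^{N-1}y=0$. The parity condition and (\ref{exact}) give
$\alpha^*[L]=-(-1)^n[L]$. By Theorem~\ref{anti} this means that $y[L]=2[L]$.
Hence $2^N[L]=y^N[L]=0$.

By (\ref{exact}), the class of $2^NL$ in $K(S^*M)$ comes from $K(M)$. On a finite
complex, every class of sufficiently large rank is represented by a vector
bundle, unique up to isomorphism \cite[Chapter~9]{Hus}. Passing to a larger
multiple of $L$ therefore gives $F$ and $\sigma$. (On components where $L=0$,
take $F=0$.)
\end{proof}

\section{The main theorem}

\begin{theorem}[Savin--Sternin]
Let $\wL$ be an even subspace on a closed odd-dimensional manifold $M$, or an
odd subspace on a closed even-dimensional one. Then
\[
\{2d(\wL)\}=[L]\cap(1-\Lambda)\in\Z[1/2]/\Z .
\]
\end{theorem}

\begin{proof}
Take $\sigma:mL\to\pi^*F$ as in Corollary~\ref{tors}. For every such
isomorphism, Lemma~\ref{modm} and Theorem~\ref{anti} give
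\begin{equation}\label{link}
[L]\cap(1-\Lambda)=\frac1m\,p_!\bigl([\sigma]-\Lambda[\sigma]\bigr)
=\frac1m\bigl(p_![\sigma]-(-1)^np_![\alpha^*\sigma]\bigr).
\end{equation}
We evaluate the right-hand side by Lemma~\ref{swap}.

\smallskip

{\em Even subspaces, $n$ odd.} We first make $\sigma$ even. Embed $T^*M$
isometrically in a trivial bundle $M\times\R^l$. Choose anticommuting Hermitian
involutions $c_1,\dots,c_l$ of some $\C^r$. Then
$q(\xi)=\frac12(1+\sum\xi_kc_k)$ is a projection for $|\xi|=1$, and
$\alpha^*q=1-q$. Since $\alpha^*L=L$, the formula
\begin{equation}\label{aver}
\sigma\otimes q+\alpha^*\sigma\otimes(1-q):\
mL\otimes\C^r\longrightarrow\pi^*F\otimes\C^r
\end{equation}
defines an isomorphism, and $\alpha^*$ interchanges its two terms. So, after
replacing $m$ by $rm$ and $F$ by $rF$, we may assume that
$\alpha^*\sigma=\sigma$.

Now Lemma~\ref{swap} applies to $u=\sigma$ and the subspaces $m\wL\oplus0$ and
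$0\oplus C^\infty(M,F)$ of $C^\infty(M,mE\oplus F)$. It gives
$\ind\widehat\sigma=m\,d(\wL)$. By Lemma~\ref{modm}, the right-hand side of
(\ref{link}) is the class modulo $\Z$ of
\[
\frac2m\ind\widehat\sigma=2d(\wL).
\]

{\em Odd subspaces, $n$ even.} We first make the sum $L\oplus\alpha^*L$
orthogonal. Let $s$ be the symbol equal to $1$ on $L$ and to $-1$ on
$\alpha^*L$. The positive symbol $h=1+s^*s$ is even, and
$\langle hv,v'\rangle=0$ for $v\in L$, $v'\in\alpha^*L$. Choose a positive
invertible operator $B$ with symbol $h^{1/2}$. The homotopy $(1-t+tB)\wL$,
$0\le t\le1$, consists of odd subspaces and changes neither $d(\wL)$ nor the
isomorphism class of $L$. Replacing $\wL$ by $B\wL$, we may thus assume that
$\alpha^*L=L^\perp$.

Then $\alpha^*\sigma$ is the symbol of an operator
$m\wL^\perp\to C^\infty(M,F)$. The isomorphism
\[
u=(\alpha^*\sigma)^{-1}\sigma:\ mL\longrightarrow mL^\perp
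\]
satisfies $\alpha^*u=u^{-1}$. So Lemma~\ref{swap} applies to $u$ and the
subspaces $m\wL$ and $m\wL^\perp$. By Lemma~\ref{modm}, the right-hand side of
(\ref{link}) is the class modulo $\Z$ of
\[
\frac1m\bigl(\ind\widehat\sigma-\ind\widehat{\alpha^*\sigma}\bigr)
=\frac1m\ind\widehat u=d(\wL)-d(\wL^\perp)=2d(\wL).\qedhere
\]
\end{proof}

\begin{remark}
If the linking form is defined by (\ref{analytic}), then $p_!$ can be read
throughout as the analytic index of families. The proof then uses no index
theorem at all.
\end{remark}

\begin{corollary}[\cite{SS}]\label{bound}
Let $\wL$ satisfy the parity condition. If $M$ is orientable, then $2d(\wL)$ is
an integer. If $M$ has dimension $2k$ or $2k+1$, then $2^{k+1}d(\wL)$ is an
integer.
\end{corollary}

\begin{proof}
In the first case $y=1-\Lambda$ is zero. In general $y$ vanishes on the
$1$-skeleton of $M$. The skeleton filtration is multiplicative \cite{AH}, so
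$2^ky=y^{k+1}$ vanishes on the $(2k+1)$-skeleton, which is $M$.
\end{proof}

Finally, let $A$ be an elliptic self-adjoint differential operator of positive
order with ${\rm ord}\,A+\dim M$ odd. Its nonnegative spectral subspace
$\wL_+(A)$ satisfies the parity condition, and the reduced invariant
$\eta(A)=\frac12(\eta_A(0)+\dim\ker A)$ equals $d(\wL_+(A))$ by \cite{SS1,SS2}.
This identity was not used above. It turns the theorem into the formula
\[
\{2\eta(A)\}=[L_+(A)]\cap(1-\Lambda).
\]
For example, the $pin^c$ Dirac operator $D$ on $\R P^{2k}$ has
$\{2^k\eta(D)\}=1/2$ by \cite{G85}. Its linking index with the orientation
bundle therefore has order $2^k$, and the bound in Corollary~\ref{bound} is
attained.

\end{document}
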